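\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tw}{{}_\eta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Acyclicity of Loop Torsors over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
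\maketitle

\begin{abstract}
\noindent
For a linear algebraic group in characteristic $0$, Gille and Pianzola proved that loop torsors over the Laurent polynomial ring $R_n$ correspond bijectively to torsors over the iterated Laurent series field $F_n$. We remove the assumptions on the field and on the group. Once $p$-th roots of the variables are allowed, loop torsors under any group scheme locally of finite type are determined by their base change to $F_n$, and every tamely ramified $F_n$-torsor comes from one. For split reductive groups and $n\ge 3$, all $F_n$-torsors are obtained if and only if the characteristic is not a torsion prime. For linear groups in characteristic $0$ we also determine which $F_n$-torsors have a unique extension to $R_n$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A multiloop Lie algebra is a twisted form of a simple Lie algebra over a ring of Laurent polynomials, so it is described by a torsor. The torsors that occur in this way are built from constant data and from roots of the variables. They are called loop torsors, and the Acyclicity Theorem of Gille and Pianzola reduces their classification to Galois cohomology. The purpose of this paper is to find the range of validity of that theorem.

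\smallskip
\centerline{***}
\smallskip

Let $k$ be a field, $k_s$ a separable closure, and $p$ the characteristic exponent (so $p=1$ in characteristic $0$). Put
$$R_n=k[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad F_n=k((t_1))\cdots((t_n)).$$
By a \emph{$k$-group} we mean a group scheme locally of finite type over $k$. Torsors are taken for the fppf topology. For a $k$-group $G$ we study the map
\begin{equation}\label{map}
H^1(R_n,G)\to H^1(F_n,G).
\end{equation}
A $G$-torsor $P$ over $k$ and a homomorphism $\mu_m^n\to\Aut(P)$ give a $G$-torsor over $R_n$, by twisting $P$ with the covering obtained from the $m$-th roots of the $t_i$. The resulting classes form a subset $H^1_{loop}(R_n,G)$. The Acyclicity Theorem \cite[th.~8.1]{GP2} says that (\ref{map}) maps this subset bijectively onto $H^1(F_n,G)$ when $k$ has characteristic $0$ and $G$ is linear algebraic.

Several extensions are known. The closest to ours is due to Gille \cite{Gi}; see also \cite{CGP2}. He works over any field, with $m$ prime to $p$, and with extensions of twisted constant groups by reductive groups. For affine groups of finite type, Florence and Gille \cite{FG} proved injectivity on the constant classes, which is the case $m=1$. Over an algebraically closed field and for $m$ prime to $p$, Ofek, Reichstein and Scavia \cite[prop.~3.1]{ORS} determined which loop torsors under an algebraic group become trivial over $F_n$. In one variable, surjectivity amounts to a valuative criterion with root stacks. Bejleri, Inchiostro and Satriano \cite[th.~1.3]{BIS} prove such a criterion for reductive groups whose Weyl group has order prime to $p$.

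In our definition \emph{$m$ may be divisible by $p$}. We show (Theorem \ref{acyclic}) that for every field $k$ and every $k$-group $G$, the map (\ref{map}) is injective on $H^1_{loop}(R_n,G)$, and that the image of this set contains the set $H^1_{tame}(F_n,G)$ of classes split by a tamely ramified extension. The group need not be smooth, affine, or of finite type. If $G$ is smooth and $G^0$ is affine, we obtain a bijection
\begin{equation}\label{bij}
H^1_{loop}(R_n,G)\xrightarrow{\ \sim\ }H^1_{tame}(F_n,G).
\end{equation}
In characteristic $0$ we obtain $H^1_{loop}(R_n,G)\simeq H^1(F_n,G)$ for all $k$-groups. The $p$-th roots are needed for (\ref{bij}) already when $G=\mathrm{PGL}_p$, and wild classes do not in general come from $R_n$ (Remark \ref{sharp}).

It is then natural to ask when the two subscripts in (\ref{bij}) can be dropped. On the right, for $G$ split reductive in positive characteristic and $n\ge3$, this is possible exactly when $p$ is not a torsion prime of $G$ (Theorem \ref{torsion}). On the left we answer the question for linear groups in characteristic $0$. By work of Chernousov, Gille and Pianzola \cite{CGP1} and of Stavrova \cite{Sta}, the fibre of (\ref{map}) above $\xi$ is a single point if all simple factors of the twisted group ${}_\xi G$ are isotropic. Examples of type $A$ show that some such assumption is needed \cite[3.22]{GP1}. We prove that for $n\ge 2$ the fibre is infinite in \emph{every} other case (Theorem \ref{fibres}).

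Our proof of injectivity does not use buildings. It rests on an equivariant use of the residue homomorphism of \cite{FG}, and on the structure theory of \cite{CoGP}. For surjectivity we follow the idea, used in \cite[\S5]{GP2}, of making a fixed point in a building hyperspecial by extracting roots. We apply it to a convex part of the building of the geometric semisimple quotient. Related decompositions of $G(k((t)))$ for non-reductive $G$ are proved in \cite{BCS}; we do not use them.

\section{Generalities on group schemes and loop torsors}

\subsection{Algebraic groups}

A $k$-group $H$ is \emph{anisotropic} if every homomorphism $\Gm\to H$ is trivial. \emph{Split unipotent} groups are iterated extensions of $\Ga$; their torsors over affine schemes are trivial. Reductive groups are connected. We use the following facts about a smooth $k$-group $H$. The numbers refer to \cite{CoGP}.

\begin{itemize}
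\item[(G1)] $H$ has a largest smooth connected affine subgroup $H^\lin$, which is normal and contains the derived group of $H^0$. The group $H^\lin$ has a largest split unipotent normal subgroup $R_{us}(H)$, which is normal in $H$. Both constructions commute with separable field extensions. A unipotent group that splits over a separable extension is split. Quotients of a split unipotent group are split, and so are the terms of its derived and descending central series. A unipotent group generated by split subgroups is split. (See A.3 and B.3.)

\item[(G2)] If a diagonalizable group $D$ acts on $H$, the fixed point scheme $H^D$ is smooth with Lie algebra $\Lie(H)^D$. If $H$ is reductive, so is $(H^D)^0$. (A.8.10, A.8.12.)

\item[(G3)] The maximal split tori of $H$ are conjugate under $H^\lin(k)$. (C.2.3.)

\item[(G4)] Let $H$ be connected and affine. A cocharacter $\lambda$ defines a subgroup $P_H(\lambda)=U_H(\lambda)\rtimes Z_H(\lambda)$. Here $U_H(\lambda)$ is split unipotent, and its Lie algebra is the sum of the positive weight spaces (2.1.8, 2.1.10). The subgroups $P_H(\lambda)R_{u,k}(H)$, where $R_{u,k}$ is the unipotent $k$-radical, are called \emph{pseudo-parabolic}. Any two of them contain a common maximal split torus of $H$ (C.2.7). Every split unipotent subgroup of $H$ lies in $R_{us}(Q)$ for some pseudo-parabolic subgroup $Q$ (C.3.8).
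\end{itemize}

In particular, if $H$ is anisotropic, all its split unipotent subgroups lie in $R_{us}(H)$.

\begin{lemma}\label{lift}
Let $H\to\overline H$ be a surjective homomorphism of smooth $k$-groups with smooth affine kernel, equivariant for a diagonalizable group $D$. Every split torus of $\overline H^D$ is the image of a split torus of $H^D$.
\end{lemma}

\begin{proof}
By (G2), $H^D\to\overline H^D$ is surjective on Lie algebras. It is therefore smooth with open image. The preimage of the given torus is smooth and affine. A maximal $k$-torus of this preimage maps onto the given torus, and so does its maximal split subtorus.
\end{proof}

\subsection{Loop torsors}

Let $m\ge1$ be any integer. Put $s_i=t_i^{1/m}$ and
$$D=\mu_m^n,\qquad R_{n,m}=k[s_1^{\pm1},\dots,s_n^{\pm1}],\qquad F_{n,m}=k((s_1))\cdots((s_n)).$$
Then $\Spec R_{n,m}\to\Spec R_n$ is a $D$-torsor, which we call $\eta$, and $F_{n,m}=F_n\otimes_{R_n}R_{n,m}$. If $D$ acts on a $k$-scheme $X$, the \emph{twist} $\tw X$ is given on $R_n$-algebras $B$ by
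$$\tw X(B)=\bigl\{x\in X(B\otimes_{R_n}R_{n,m})\ :\ x(\zeta s)=\zeta\cdot x(s)\bigr\}.$$
Identities of this kind are always meant for the universal point $\zeta$ of the group scheme concerned, which need not be reduced. If $X$ is a $k$-group or a torsor under one, its connected components are quasi-projective, and $\tw X$ is a scheme. If $D$ acts on a $k$-group $H$, an \emph{equivariant $H$-torsor} is a right $H$-torsor $Y$ over $k$ with an action of $D$ such that $\zeta\cdot(yh)=(\zeta\cdot y)(\zeta\cdot h)$.

\begin{definition}
A \emph{loop datum} for a $k$-group $G$ is a pair $(P,\phi)$, where $P$ is a $G$-torsor over $k$ and $\phi:\mu_m^n\to\Aut(P)$ is a homomorphism for some $m$. Its \emph{loop torsor} is the $G$-torsor $\tw P$ over $R_n$. The classes of loop torsors form the set $H^1_{loop}(R_n,G)$. The datum is \emph{admissible} if, over $k_s$, the torsor $P$ is trivial and $\phi$ maps the identity component of $\mu_m^n$ into a torus.
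\end{definition}

Composing $\phi$ with the $e$-th power map $\mu_{me}^n\to\mu_m^n$ does not change the loop torsor. Any two data may thus be given the same $m$. In characteristic $0$ we recover the loop torsors of \cite[\S3.3]{GP2}, with $P$ the arithmetic part and $\phi$ the geometric part.

Let $F_n^{tame}$ be the union of the fields $l\otimes_kF_{n,m}$, for $l\subset k_s$ finite over $k$ and $m$ prime to $p$. It is the maximal tamely ramified extension of $F_n$ for its henselian valuation of rank $n$. Its finite extensions have $p$-power degree \cite[\S5.3]{EP}. We write $H^1_{tame}(F_n,G)$ for the set of classes that it splits.

\begin{lemma}\label{smooth}
{\rm(1)} Let $Y$ be an equivariant $H$-torsor and let $y\in\tw Y(F_n)$. There are a smooth $D$-stable subgroup $H^\natural\subset H$ and a $D$-stable $H^\natural$-torsor $Y^\natural\subset Y$ through which $y$ factors.

{\rm(2)} Every $k$-group $G$ has a smooth subgroup $G^\natural$ with $G^\natural(K)=G(K)$ for all separable field extensions $K/k$.
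\end{lemma}

\begin{proof}
For $X=H$ or $Y$, let $X^\natural$ be the reduced closure of the union of the images of all equivariant morphisms from geometrically reduced $D$-schemes to $X$. This family of morphisms is schematically dense in $X^\natural$, and remains so after base change to a finite $k$-algebra. Taking finite field extensions, we see that $X^\natural$ is geometrically reduced. Taking the algebra of $D$, we see that it is $D$-stable. A product of geometrically reduced schemes is geometrically reduced. Hence the group operations, the action $Y\times H\to Y$ and the division map $Y\times Y\to H$ respect these subschemes. Finally $y$ factors through $Y^\natural$, because $F_{n,m}$ is separable over $k$. This proves (1), and the same construction with $D=1$ gives (2).
\end{proof}

\subsection{Residues and constant terms}

We call a $k((s))$-point of a separated $k$-scheme \emph{integral} if it comes from a $k[[s]]$-point.

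\begin{lemma}\label{residue}
Let $Y$ be a torsor under a smooth connected $k$-group $H$, and let $y\in Y(k((s)))$ be non-integral. One of the following holds.
\begin{enumerate}
\item[\rm(a)] The element $y(s)^{-1}y(xs)$ lies in $H(k[x^{\pm1}][[s]])$, and its value at $s=0$ is a non-trivial homomorphism $\rho:\Gm\to H$.
\item[\rm(b)] For some integers $a,e\ge1$, the element $y(w^e)^{-1}y\bigl(w^e(1+xw^a)\bigr)$ lies in $H(k[x][[w]])$, and its value at $w=0$ is a non-trivial homomorphism $\rho:\Ga\to H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y=H$ affine this is \cite[prop.~2.1 and th.~3.4]{FG}. In general, since $H$ and $Y$ are separated, integrality descends along finite extensions of $k$. We may therefore enlarge $k$. By Chevalley's theorem we may assume that $Y=H$ and that $H/H^\lin$ is an abelian variety. The image of $y$ in this quotient is integral. After another finite extension, it lifts by Hensel's lemma to some $y_1\in H(k[[s]])$. Then $y=hy_1$ with $h$ a non-integral point of $H^\lin$, and
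$$y(s)^{-1}y(s')=y_1(s)^{-1}\,h(s)^{-1}h(s')\,y_1(s').$$
So the assertion for $y$ follows from the assertion for $h$.
\end{proof}

As in \cite{FG}, we call $\rho$ the \emph{residue} of $y$.

\begin{lemma}\label{ct}
Let $V$ be a split unipotent $k$-group and $B$ a $k$-algebra. Let $V^-(B)$ and $V^+(B)$ be the kernels of the evaluation maps $V(B[s^{-1}])\to V(B)$ at $s^{-1}=0$ and $V(B[[s]])\to V(B)$ at $s=0$. For every $V$-torsor $Y$ over $k$, the product map
$$Y(B)\times V^-(B)\times V^+(B)\to Y(B((s)))$$
is bijective.
\end{lemma}

\begin{proof}
We may take $Y=V$. The case $V=\Ga$ is clear. A non-trivial $V$ has a central subgroup $\Ga$, and the sequence $1\to\Ga\to V\to V/\Ga\to1$ stays exact under each of the four functors in the statement. Induction on $\dim V$ concludes.
\end{proof}

We call the first component of $y\in Y(B((s)))$ its \emph{constant term}. By uniqueness, it is unchanged by $s\mapsto\zeta s$ for $\zeta\in B^\times$, and it commutes with all automorphisms of the pair $(V_B,Y_B)$.

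\section{Isotropy and fixed points}

In this section twists are regarded over $F_n$. The injectivity statement will be deduced from the following result.

\begin{theorem}\label{monomial}
Let $D=\mu_m^n$ act on a $k$-group $H$, and let $Y$ be an equivariant $H$-torsor with $\tw Y(F_n)\ne\emptyset$. Then there are $y_0\in Y(k)$ and a homomorphism $\lambda:\Gm^n\to H^D$ such that $\zeta\cdot y_0=y_0\lambda(\zeta)$ for $\zeta\in D$.
\end{theorem}

\subsection{Anisotropic actions}

We begin with the case in which $\lambda$ has to be trivial.

\begin{proposition}\label{aniso}
Assume that $H$ is smooth and that $H^D$ is anisotropic.
\begin{enumerate}
\item[\rm(1)] The $F_n$-group $\tw H$ is anisotropic.
\item[\rm(2)] If $Y$ is an equivariant $H$-torsor and $\tw Y(F_n)\neq\emptyset$, then $Y^D(k)\ne\emptyset$.
\item[\rm(3)] If $n=1$ and $H$ is reductive, then $\tw H(F_1)\subset H(k[[s_1]])$.
\end{enumerate}
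\end{proposition}

\begin{proof}
\noindent{\it First case: $n=1$.} Write $K=k((t))$, $L=k((s))$ and $\mathcal H=\tw H$. Since $k$ is algebraically closed in $L$, a point of $\tw Y(K)$ maps to a $D$-fixed $k$-point of the \'etale scheme $Y/H^0$. Replacing $Y$ by the fibre over this point, we may assume that $H$ is connected.

When $D$ is not smooth it need not preserve $R_{us}(H)$. We therefore construct subgroups in $\mathcal H$ and descend them. Put $K'=K\otimes_kk_s$ and $L'=L\otimes_kk_s$. For $c\in k_s^\times$, the automorphism $s\mapsto cs$ of $L'$ commutes with $D$. It induces a semilinear automorphism of $\mathcal H_{K'}$. Call a closed subgroup of $\mathcal H$ \emph{homogeneous} if its base change to $K'$ is stable under all these automorphisms.

\begin{claim}\label{homog}
The homogeneous subgroups are the groups $\tw N$, with $N\subset H$ closed and $D$-stable.
\end{claim}

These groups are clearly homogeneous. Conversely, let $\mathcal N$ be homogeneous. The smallest field of definition over $k$ of the subscheme $\mathcal N_{L'}\subset H_{L'}$ lies in $L$. It is fixed pointwise by all the substitutions $s\mapsto cs$, so it is $k$. Thus $\mathcal N_L=N_L$ for a subgroup $N\subset H$. As $N_L$ is preserved by the descent datum for $L/K$, the group $N$ is $D$-stable and $\mathcal N=\tw N$. This proves the Claim.

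\smallskip

Let $V$ have maximal dimension among the $D$-stable subgroups of $H$ such that $\mathcal V=\tw V$ is split unipotent. Then $V$ is split unipotent too, since $L/k$ is separable.

\begin{claim}\label{bounded}
Let $N\subset H$ be a smooth connected $D$-stable subgroup containing $V$ as a normal subgroup. Let $X$ be an equivariant $N/V$-torsor. Then every $y\in\tw X(K)\subset X(L)$ is integral.
\end{claim}

Suppose not, and let $\rho$ be the residue of $y$. In case (a) of Lemma \ref{residue},
$$\zeta\cdot\rho(x)=y(\zeta s)^{-1}y(x\zeta s)\big|_{s=0}=\rho(x).$$
So $(N/V)^D$ is isotropic. By Lemma \ref{lift} so is $N^D$, a contradiction. In case (b), let $\delta(w,x)$ be the element which specializes to $\rho(x)$. For $\xi\in\mu_{me}$ we have $\xi^e\cdot\delta(w,x)=\delta(\xi w,\xi^{-a}x)$, and hence $\xi^e\cdot\rho(x)=\rho(\xi^{-a}x)$. The image of $\rho$ is thus $D$-stable. Its twist is a quotient of the twist of $\Ga$ for a linear action of $\mu_{me}$, that is, a quotient of $\Ga$. The preimage in $N$ of the image of $\rho$ then contradicts the maximality of $V$. This proves the Claim.

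\smallskip

Let $\mathcal N$ be the largest smooth connected affine subgroup of $\mathcal H$ which normalizes $\mathcal V$. By Galois descent its formation commutes with $K'/K$. So $\mathcal N$ and $R_{us}(\mathcal N)$ are homogeneous. Claim \ref{homog} gives $\mathcal N=\tw N$ for some $N$, and the maximality of $V$ gives $R_{us}(\mathcal N)=\mathcal V$. If $\lambda$ were a non-trivial cocharacter of $\mathcal N/\mathcal V$, then $\lambda(t)$ would have an eigenvalue $t^r$ with $r\neq0$ in a faithful representation of $N/V$. It would not be integral, contrary to Claim \ref{bounded}. Hence $\mathcal N$ is anisotropic, and all its split unipotent subgroups lie in $\mathcal V$.

By (G4), $\mathcal V\subset R_{us}(Q)$ for a pseudo-parabolic subgroup $Q$ of $\mathcal H^\lin$. Suppose that the inclusion is strict, and take the last term of the descending central series of $R_{us}(Q)$ that is not contained in $\mathcal V$. It is split and normalizes $\mathcal V$, so it lies in $\mathcal N$ and then in $\mathcal V$. This is absurd. Thus $\mathcal V=R_{us}(Q)$, and $Q\subset\mathcal N$. The cocharacter defining $Q$ is therefore trivial, and $\mathcal H^\lin=Q=\mathcal N$. This proves (1). It also shows that $\mathcal V=R_{us}(\mathcal H)$, so that $V$ is normal in $H$.

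We can now apply Claim \ref{bounded} with $N=H$. If $H$ is reductive then $V=1$, and we get (3). For (2), the image in $Y/V$ of a point of $\tw Y(K)$ is integral, and its value at $s=0$ is a $D$-fixed $k$-point. The fibre $Y_0\subset Y$ over this point is an equivariant $V$-torsor. As $\mathcal V$ is split, there is a point $y\in\tw Y_0(K)$. Taking constant terms in the identity $\zeta\cdot y(s)=y(\zeta s)$, we see that the constant term of $y$ lies in $Y^D(k)$.

\smallskip

\noindent{\it General case.} We use induction on $n$. Write $D=D'\times\mu$, where $\mu$ is the last factor, and let $\eta'$ be the standard $D'$-torsor over $F_{n-1}$. The twist by $\eta$ is the twist by $\eta'$ followed by a one-variable twist over the base field $F_{n-1}$. By induction, the group $({}_{\eta'}H)^\mu={}_{\eta'}(H^\mu)$ is anisotropic. The first case now gives (1). In (2), it shows that ${}_{\eta'}(Y^\mu)$ has an $F_{n-1}$-point. So $Y^\mu$ is non-empty, and is a $D'$-equivariant $H^\mu$-torsor. By induction it has a $D'$-fixed $k$-point.
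\end{proof}

\begin{corollary}\label{maxsplit}
Let $H$ be smooth and let $S$ be a maximal split torus of $H^D$. Then $(Z_H(S)/S)^D$ is anisotropic, and $S_{F_n}$ is a maximal split torus of $\tw H$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lift} and the maximality of $S$. By Proposition \ref{aniso}(1) the group $\tw(Z_H(S)/S)$ is then anisotropic, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{monomial}}

By Lemma \ref{smooth} we may assume that $H$ is smooth. The group $H'=\Aut_H(Y)$ is then smooth as well, and $D$ acts on it. Let $S\subset H^D$ and $S'\subset (H')^D$ be maximal split tori. A point $y\in\tw Y(F_n)$ defines an isomorphism $\iota:\tw H\to\tw H'$ by $yh=\iota(h)y$. By Corollary \ref{maxsplit} and (G3), we can multiply $y$ by an element of $\tw H(F_n)$ so that $\iota(S_{F_n})=S'_{F_n}$. The induced isomorphism of split tori comes from a $k$-isomorphism $\theta:S\to S'$.

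Let $Y_\theta\subset Y$ be the closed subscheme of points $x$ with $xa=\theta(a)x$ for all $a\in S$. It is $D$-stable and contains $y$, so it is an equivariant $Z_H(S)$-torsor. By Corollary \ref{maxsplit} and Proposition \ref{aniso}(2), the quotient $Y_\theta/S$ has a $D$-fixed $k$-point. The fibre over this point is an equivariant $S$-torsor, and it has a $k$-point $y_0$ by Hilbert's Theorem 90. Since $D$ acts trivially on $S$, we have $\zeta\cdot y_0=y_0\lambda(\zeta)$ for a homomorphism $\lambda:D\to S$. Since $S$ is a split torus, $\lambda$ extends to $\Gm^n$. \qed

\section{Tame torsors}

\begin{theorem}\label{onto}
Let $G$ be a $k$-group. Every class of $H^1_{tame}(F_n,G)$ comes from an admissible loop datum.
\end{theorem}

By Lemma \ref{smooth}(2) we may assume throughout this section that $G$ is smooth. Fix a maximal $k$-torus $T$ of $G^\lin$, and let $X_*(T)$ be its geometric cocharacter group.

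A \emph{level} is a pair $(l,m)$, where $m$ is prime to $p$ and $l/k$ is a finite Galois extension which splits $T$ and $\mu_m$. Given a level, put $s_i=t_i^{1/m}$ and
$$L_j=l((s_1))\cdots((s_j)),\qquad \Gamma=\Gal(L_n/F_n)=\mu_m(l)^n\rtimes\Gal(l/k).$$
The group $\Gamma$ acts on each $L_j$ with kernel of order prime to $p$. If $q$ is a power of $p$, the action extends uniquely to $u_i=s_i^{1/q}$. It multiplies $u_i$ by $m$-th roots of unity. It commutes with the substitution $u_i\mapsto\zeta u_i$, where $\zeta$ is the universal point of $\mu_q$, on which we let $\Gamma$ act trivially.

A tame class is given by a cocycle $\Gamma\to G(L_n)$ at some level. To \emph{raise the level} is to enlarge $l$, replace $m$ by a multiple, and inflate the cocycle.

\subsection{Removing one variable}

Fix $j$ with $1\le j\le n$. Write $\kappa=L_{j-1}$, $s=s_j$ and $L=L_j=\kappa((s))$.

\begin{proposition}\label{onevar}
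Let $\psi$ be a homomorphism to $T_l$ from a finite product of groups $\mu_{q_i}$, the $q_i$ being powers of $p$. Let $z:\Gamma\to G(L)$ be a cocycle such that $z_\gamma\,{}^\gamma\psi\,z_\gamma^{-1}=\psi$ for all $\gamma$. After raising the level, there are $g\in Z_G(\psi)(L)$, a power $q$ of $p$, and $\lambda\in X_*(T)$ such that $b=g\,\lambda(s^{1/q})$ satisfies
$$b^{-1}z_\gamma\,{}^\gamma b\in G(\kappa)\qquad\text{for all }\gamma\in\Gamma.$$
\end{proposition}

\begin{proof}
Let $H=Z_G(\psi)^0$, viewed as a smooth connected $\kappa$-group. Then $T$ is a split maximal torus of $H^\lin$. The element $z_\gamma$ is an $L$-point of the transporter from ${}^\gamma\psi$ to $\psi$. The connected component containing it is a left $H$-torsor over $\kappa$. By Theorem \ref{monomial} with $m=1$, this component has a $\kappa$-point $n_\gamma$. For a $\kappa$-algebra $B$ with a compatible action of $\Gamma$, put
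$$\Delta(B)=\{(x,\gamma)\in G(B)\rtimes\Gamma\ :\ x\in H(B)n_\gamma\}.$$
We have $n_\gamma{}^\gamma Hn_\gamma^{-1}=H$, and the cocycle identity gives $n_\gamma{}^\gamma n_\delta\in H(\kappa)n_{\gamma\delta}$. So $\Delta(B)$ is a group, an extension of $\Gamma$ by $H(B)$. The map $\sigma_\gamma=(z_\gamma,\gamma)$ is a homomorphic section of $\Delta(L)\to\Gamma$.

Given $q$ and $\lambda$, put $u=s^{1/q}$ and
$$\sigma'_\gamma=\lambda(u)^{-1}\sigma_\gamma\,\lambda(u)\in\Delta\bigl(\kappa((u))\bigr).$$
We must choose $q$ and $\lambda$, and conjugate $\sigma$ under $H(L)$, so that $\sigma'$ has values in $\Delta(\kappa)$.

Let $U_0\supset U_1\supset\cdots$ be the derived series of $U_0=R_{us}(H)$. Put $H_i=H/U_i$ and $\Delta_i(B)=\Delta(B)/U_i(B)$. Since $U_i$ is split, $\Delta_i(B)$ is an extension of $\Gamma$ by $H_i(B)$.

\smallskip

\noindent{\it Step 1: a fixed point.} Let $\kappa'$ be the perfect closure of $\kappa$. Divide $H_{\kappa'}$ by its largest smooth connected solvable normal subgroup, and pass to the adjoint group. This gives a canonical surjection $\pi:H_{\kappa'}\to\overline H$ onto an adjoint semisimple group. By (G1), $H^\lin$ maps onto $\overline H$, so $\overline T=\pi(T)$ is a split maximal torus.

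Let $\mathcal B$ be the Bruhat--Tits building of $\overline H$ over $\kappa'((s))$ \cite{BT}. Let $\mathcal A$ be the apartment of $\overline T$, and let $o\in\mathcal A$ be the hyperspecial point, whose stabilizer is $\overline H(\kappa'[[s]])$. The group $\Delta(L)$ acts on $\mathcal B$ by isometries, by transport of structure, and $\Delta(\kappa)$ fixes $o$.

\begin{claim}
The subset $\mathcal X=H(L)\cdot\mathcal A$ of $\mathcal B$ is closed, convex and $\Delta(L)$-stable.
\end{claim}

It is closed because it is a subcomplex, and stable by (G3). For convexity, take $x\in h\mathcal A$ and $x'\in h'\mathcal A$ with $h,h'\in H(L)$. By continuity we may assume that $x$ and $x'$ lie in open alcoves and that $[x,x']$ is parallel to no wall. Prolong this segment beyond $x$ inside $h\mathcal A$, and beyond $x'$ inside $h'\mathcal A$. The result is a local geodesic in a CAT(0) space, hence a geodesic line. It lies in an apartment $\mathcal A'$ of the complete apartment system. Its ends are interior to two opposite chambers at infinity, and $\mathcal A'$ is the only apartment having both of them at infinity \cite[ch.~11]{AB}.

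These chambers correspond to Borel subgroups $P_{\overline H}(\pi\nu)$ and $P_{\overline H}(\pi\nu')$, for some cocharacters $\nu$ of $hTh^{-1}$ and $\nu'$ of $h'Th'^{-1}$. By (G3) and (G4), the pseudo-parabolic subgroups of $H^\lin_L$ defined by $\nu$ and $\nu'$ contain a common torus $h''Th''^{-1}$ with $h''\in H(L)$. Its image lies in both Borel subgroups. Hence $\mathcal A'=h''\mathcal A$, and the Claim is proved.

\smallskip

By the fixed point theorem \cite[\S3.2]{BT}, the finite group $\sigma(\Gamma)$ fixes a point of $\mathcal X$. It then fixes the barycentre of the facet containing that point. After conjugating $\sigma$, this barycentre lies in $\mathcal A$, and so in $o+X_*(\overline T)\otimes\Q$. Recall that $\mathcal B$ embeds canonically in the building over any finite extension \cite{Ro}. The map $X_*(T)\otimes\Q\to X_*(\overline T)\otimes\Q$ is onto, and denominators prime to $p$ are absorbed by raising the level. We can therefore write the fixed point as $\lambda(u)\cdot o$ for suitable $q$ and $\lambda$. Then $\sigma'$ fixes $o$.

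\smallskip

\noindent{\it Step 2: integrality modulo $U_0$.} We first show that $\pi$ kills no non-trivial homomorphism $\Ga\to H_0$. The image of such a homomorphism lies, geometrically, in a normal unipotent subgroup. Its conjugates over $\kappa_s$ therefore generate a normal unipotent subgroup, which descends to $\kappa$ and is split by (G1). But $R_{us}(H_0)=1$.

Let $\Lambda$ be the set of cocharacters of $H_0$ killed by $\pi$. For $\beta\in\Lambda$ the groups $U_{H_0^\lin}(\pm\beta)$ are split and killed by $\pi$, so they are trivial. As $H_0/H_0^\lin$ is commutative, $\beta$ acts trivially on $\Lie(H_0)$. So $\beta$ is central. Identifying $T$ with its image in $H_0$, we see that $\Lambda$ is a subgroup of $X_*(T)$. Conjugation by $\Delta(\kappa)$ makes it a $\Gamma$-module.

Let $h\in H_0(\kappa((u)))$ fix $o$, so that $\pi(h)$ is integral. If $h$ is not integral, its residue is killed by $\pi$. We are then in case (a) of Lemma \ref{residue}, with residue some $\beta\in\Lambda$. The element $h_1=h\beta(u)^{-1}$ also fixes $o$, and $h_1(u)^{-1}h_1(xu)$ has value $1$ at $u=0$. By the same argument $h_1$ must be integral. Thus the stabilizer of $o$ in $H_0(\kappa((u)))$ is the direct product of $\{\beta(u):\beta\in\Lambda\}$ and $H_0(\kappa[[u]])$.

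Modulo $U_0$ we can now write $\sigma'_\gamma\in\beta_\gamma(u)\,\Delta_0(\kappa[[u]])$ for a unique $\beta_\gamma\in\Lambda$. Then $\beta_{\gamma\delta}=\beta_\gamma+\gamma\cdot\beta_\delta$. Hence $\beta_\gamma=\beta-\gamma\cdot\beta$, where $\beta=|\Gamma|^{-1}\sum_\delta\beta_\delta\in\Lambda\otimes\Q$. Raise the level and increase $q$ so that $\beta(u)$ makes sense, and replace $\lambda(u)$ by $\lambda(u)\beta(u)$. With the new $q$, $u$ and $\lambda$, the image of $\sigma'$ in $\Delta_0(\kappa((u)))$ lies in $\Delta_0(\kappa[[u]])$. From now on the level, $q$ and $\lambda$ are fixed.

\smallskip

\noindent{\it Step 3: constancy modulo $U_0$.} Call $x\in\Delta_i(\kappa((u)))$ \emph{invariant} if
$$\lambda(\zeta)\,x(\zeta u)\,\lambda(\zeta)^{-1}=x(u)\qquad(\zeta\in\mu_q).$$
By descent, this means that $\lambda(u)x\lambda(u)^{-1}\in\Delta_i(L)$. So the $\sigma'_\gamma$ are invariant. Moreover, conjugating $\sigma'$ modulo $U_i$ by an invariant element of $H_i(\kappa((u)))$ is achieved by conjugating $\sigma$ under $H(L)$.

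Let $c:\Gamma\to\Delta_0(\kappa)$ be the value of $\sigma'$ at $u=0$. It is a section with invariant values. Let $J_r$ be the group of invariant elements of $H_0(\kappa[[u]])$ that are congruent to $1$ modulo $u^r$. Then $\Gamma$ acts on $J_r$ through $c$, and $\sigma'_\gamma c_\gamma^{-1}$ is a cocycle with values in $J_1$.

An invariant point of $H_0$ modulo $u^r$ lifts to an invariant point modulo $u^{r+1}$. Indeed its lifts form an affine space, on which the diagonalizable group $\mu_q$ acts by affine maps. Hence $J_r/J_{r+1}$ is a weight space of $\mu_q$ in $\Lie(H_0)$. This is a $\kappa$-vector space with a semilinear action of $\Gamma$. The kernel of the action of $\Gamma$ on $\kappa$ has order prime to $p$, so $H^1(\Gamma,J_r/J_{r+1})=0$ by the additive form of Hilbert's Theorem 90. By successive approximation $H^1(\Gamma,J_1)=1$. We may thus assume that $\sigma'=c$ modulo $U_0$.

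\smallskip

\noindent{\it Step 4: the unipotent radical.} Suppose that $\sigma'$ has values in $\Delta_i(\kappa)$ modulo $U_i$. Put $V=U_i/U_{i+1}$. Modulo $U_{i+1}$, the section $\sigma'$ has values in
$$V\bigl(\kappa((u))\bigr)\,\Delta_{i+1}(\kappa)=\bigl(V^-(\kappa)\times V^+(\kappa)\bigr)\rtimes\Delta_{i+1}(\kappa),$$
by Lemma \ref{ct}. Its projection $c$ to $\Delta_{i+1}(\kappa)$ is a section. The same decomposition holds over the algebra of $\mu_q$, so the $c_\gamma$ are invariant. Therefore $\sigma$ and $\lambda(u)c\lambda(u)^{-1}$ are two sections of $\Delta_{i+1}(L)\to\Gamma$. They differ by a cocycle with values in $V(L)$, where $\Gamma$ acts semilinearly on $V_L$ through $\sigma$.

Let $I$ be the kernel of the action of $\Gamma$ on $L$. Multiplication by $|I|$ is an automorphism of $V$, so $H^1(\Gamma,V(L))=H^1(\Gamma/I,V_L^I(L))$. The group $V_L^I$ is a direct factor of $V_L$, hence is split. It descends to a unipotent group over $L^\Gamma$, which is split by (G1). So this $H^1$ vanishes. After conjugating $\sigma$ under $U_i(L)$, we have $\sigma'=c$ modulo $U_{i+1}$. Since $U_i=1$ for large $i$, the proof is complete.
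\end{proof}

\subsection{Proof of Theorem \ref{onto}}

Let $E$ be a $G$-torsor over $F_n$ with a point $e\in E(L_n)$, and define $z$ by ${}^\gamma e=ez_\gamma$. We show by descending induction on $j$ that, at some level, there is an element
$$b=g\,a,\qquad g\in G(L_n),\qquad a=\prod_{i>j}\lambda_i(u_i),\qquad \lambda_i\in X_*(T),\quad u_i=s_i^{1/q_i},$$
with the $q_i$ powers of $p$, such that $z'_\gamma=b^{-1}z_\gamma{}^\gamma b$ lies in $G(L_j)$. This property persists when the level is raised. For $j=n$ take $b=1$.

Suppose that $b$ has been found for some $j\geq1$. Let $\psi$ be the restriction of $\prod_{i>j}\lambda_i$ to $\prod_{i>j}\mu_{q_i}$. The substitution $u_i\mapsto\zeta_iu_i$ $(i>j)$ fixes $z$ and $z'$, and multiplies $b$ on the right by $\psi(\zeta)$. Hence $z'_\gamma\,{}^\gamma\psi\,(z'_\gamma)^{-1}=\psi$. Proposition \ref{onevar}, applied to $z'$, provides $g_j\in Z_G(\psi)(L_j)$, $q_j$ and $\lambda_j$. (Raising the level replaces $\psi$ by a power prime to $p$, which has the same centralizer.) The element $ag_ja^{-1}$ is fixed by the above substitution, so it lies in $G(L_n)$. Therefore
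$$b\,g_j\lambda_j(u_j)=\bigl(g\,ag_ja^{-1}\bigr)\bigl(a\,\lambda_j(u_j)\bigr)$$
has the required form for $j-1$.

For $j=0$ we may take all the $q_i$ equal to some $q$. Then $b=g\lambda(u)$ with $\lambda:\Gm^n\to T_l$, and $z'$ has values in $G(l)$. Put $M=mq$. The point $e'=eb$ of $E(l\otimes_kF_{n,M})$ satisfies
\begin{equation}\label{const}
{}^\gamma e'=e'z'_\gamma\quad(\gamma\in\Gamma),\qquad e'(\zeta u)=e'(u)\lambda(\zeta)\quad(\zeta\in\mu_q^n).
\end{equation}
The restriction of $z'$ to $\Gal(l/k)$ defines a $G$-torsor $P$ over $k$ which is split by $l$, and $e'$ defines an isomorphism $P_{F_{n,M}}\simeq E_{F_{n,M}}$. The descent datum of $E$ for the $\mu_M^n$-torsor $F_{n,M}/F_n$ becomes a cocycle $\mu_M^n\times_k\Spec F_{n,M}\to\Aut(P)$. Since $\mu_M=\mu_m\times\mu_q$, the formulas (\ref{const}) show that this morphism factors through $\mu_M^n$ over $l$, and hence over $k$. It is thus a homomorphism $\phi:\mu_M^n\to\Aut(P)$, and $E$ comes from the datum $(P,\phi)$. Over $l$, the restriction of $\phi$ to $\mu_q^n$ factors through $T$. So the datum is admissible. \qed

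\section{Acyclicity}

We can now state and prove the main result.

\begin{theorem}\label{acyclic}
Let $k$ be any field and let $G$ be a group scheme locally of finite type over $k$.
\begin{enumerate}
\item[\rm(1)] The map $H^1_{loop}(R_n,G)\to H^1(F_n,G)$ is injective. More precisely, for two loop data $(P,\phi)$ and $(P',\phi')$ with the same $m$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] their loop torsors are isomorphic over $R_n$;
\item[\rm(b)] their loop torsors are isomorphic over $F_n$;
\item[\rm(c)] there are an isomorphism $f:P\to P'$ and a homomorphism $\lambda:\Gm^n\to\Aut(P)$ commuting with $\phi$ such that $f^{-1}\phi'(\zeta)f=\lambda(\zeta)\phi(\zeta)$ for $\zeta\in\mu_m^n$.
\end{enumerate}
\item[\rm(2)] The classes defined by admissible data map bijectively onto $H^1_{tame}(F_n,G)$.
\item[\rm(3)] If $G$ is smooth and $G^0$ is affine, then $H^1_{loop}(R_n,G)\xrightarrow{\sim}H^1_{tame}(F_n,G)$.
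\item[\rm(4)] If $k$ has characteristic $0$, then $H^1_{loop}(R_n,G)\xrightarrow{\sim}H^1(F_n,G)$.
\end{enumerate}
\end{theorem}

\subsection{The proof}

(1) Put $H=\Aut(P)$ and $Y=\Isom(P,P')$. Let $D$ act on $H$ by conjugation through $\phi$, and on $Y$ by $\zeta\cdot y=\phi'(\zeta)y\phi(\zeta)^{-1}$. Then $Y$ is an equivariant $H$-torsor and $\tw Y=\Isom(\tw P,\tw P')$. The implication (b)$\Rightarrow$(c) is Theorem \ref{monomial}. If (c) holds, then $f\lambda(s)$ is a point of $\tw Y(R_n)$, which gives (a). Clearly (a) implies (b).

(2) In view of (1) and Theorem \ref{onto}, it remains to see that an admissible datum $(P,\phi)$ gives a tame class. Over $F_n^{tame}$ the torsor $P$ is trivial, and $\eta$ reduces to $D^0$. The loop torsor therefore reduces to a split torus, so it is trivial.

(3) We check that every datum is admissible, and may assume that $k=k_s$. As $P$ is smooth, it is trivial. The group $C=Z_G(\phi(D^0))^0$ is smooth, connected and affine, and it contains $\phi(D^0)$ in its centre. Let $T$ be a maximal torus of $C$. The group $Z_C(T)/T$ is unipotent, so $\phi(D^0)\subset T$.

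(4) In characteristic $0$ all data are admissible and all classes are tame. \qed

\begin{remark}\label{sharp}
Let $k$ have positive characteristic.

(a) The $p$-th roots cannot be omitted. Let $\chi$ be a character of order $p$ of $\Gal(k_s/k)$. The cyclic algebra $(\chi,t_1)$ defines a tame $\mathrm{PGL}_p$-torsor over $F_1$. For $m$ prime to $p$ its residue over $F_{1,m}$ is $m\chi\neq0$. A loop torsor defined with this $m$ becomes constant over $F_{1,m}$.

(b) One cannot use arbitrary \'etale coverings of $R_n$ instead. The $\Z/p\Z$-torsor $y^p-y=t_1$ is non-trivial over $R_1$ and trivial over $F_1$.

(c) No choice of a subset of $H^1(R_n,G)$ accounts for all wild classes. For $k=\mathbb F_p$, the set $H^1(R_2,\Z/p\Z)$ is countable, whereas the torsors $y^p-y=a/t_2$ with $a\in F_1$ are pairwise non-isomorphic over $F_2$.

(d) Both hypotheses of (3) are needed. Let $G$ be $\mu_p$, or an elliptic curve containing $\mu_p$. By (1), applied at each level, the loop torsor of the inclusion $\mu_p\to G$ is not tame.
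\end{remark}

\subsection{Application: torsion primes}

Let $G$ be a split reductive group. We use two properties of its torsion primes; see \cite[\S2]{ORS} for a comparison of the definitions. If $p$ is not a torsion prime, every $G$-torsor over a field is split by a finite extension of degree prime to $p$ (Grothendieck; see \cite[th.~1.1]{To}). If $p$ is a torsion prime, the complex group with the same root datum has an elementary abelian $p$-subgroup of rank at most $3$ which lies in no torus \cite[th.~2.28]{Ste}.

\begin{theorem}\label{torsion}
Let $G$ be a split reductive group over a field $k$ of positive characteristic $p$. If $p$ is not a torsion prime of $G$, then $H^1_{loop}(R_n,G)\to H^1(F_n,G)$ is bijective for all $n$. If $p$ is a torsion prime, this map is not surjective for any $n\ge3$.
\end{theorem}

For example, in type $E_8$ the map is bijective for all $n$ precisely when $p\geq7$.

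\begin{proof}
If $p$ is not a torsion prime, all classes are tame, because the finite extensions of $F_n^{tame}$ have $p$-power degree. Theorem \ref{acyclic}(3) concludes.

Let $p$ be a torsion prime and let $n\geq3$. We must construct a class which is not tame. Let $T$ be a split maximal torus, with normalizer $N$ and Weyl group $W$. Take a non-toral elementary abelian $p$-subgroup of the complex group, of minimal rank. Up to conjugacy it is $A\times\langle x\rangle$, where $A\subset T(\mathbb C)[p]\simeq X_*(T)/p$ has rank at most $2$. The element $x$ is not in the identity component of the centralizer of $A$, since a maximal torus of that component containing $x$ would also contain $A$. The component group of this centralizer is $W_A/W_A^0$. Here $W_A$ is the pointwise stabilizer of $A$, and $W_A^0$ is generated by the reflections in the roots which vanish on $A$. So there is an element $w\in W_A\setminus W_A^0$ of $p$-power order.

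We return to characteristic $p$. Lift $w$ to an element $\dot w$ of $p$-power order in the finite group $N(\mathbb F_p)$. A family of $n-1$ generators of $A$ defines a homomorphism $\phi:\mu_p^{n-1}\to T$. Put $Z=Z_G(\phi)$. By (G2), $Z^0$ is reductive with Weyl group $W_A^0$. By conjugacy of maximal tori, $Z/Z^0$ is the constant group $W_A/W_A^0$. Thus $\dot w\in Z(k)\setminus Z^0(k)$.

By Artin--Schreier--Witt theory, $F_1$ has a totally ramified cyclic extension with group $\langle\dot w\rangle$. It induces a $Z$-torsor $Q$ over $F_1$, and $Q/Z^0$ stays non-trivial over every tame extension of $F_1$. Let $P$ be the induced $G$-torsor. As $\phi$ is central in $Z$, the pair $(P,\phi)$ is a loop datum over the base field $F_1$, in the variables $t_2,\dots,t_n$. Let $\xi\in H^1(F_n,G)$ be its class.

Suppose that $\xi$ is split by $L_n$ at some level $(l,m)$. We may assume that $m\equiv1\pmod p$, so that $t_i/s_i$ is a $p$-th power. Then $\xi_{L_n}$ is the class of $(P_{L_1},\phi)$ in the variables $s_2,\dots,s_n$. By Theorem \ref{acyclic}(1) and (G3), the pair $(P_{L_1},\phi)$ is isomorphic to a pair $(G,\phi')$ with $\phi'$ factoring through $T$. The homomorphisms $\phi$ and $\phi'$ are geometrically conjugate. By conjugacy of the maximal tori of $Z$ they are conjugate under $W$, hence under $N(k)$. So $(P_{L_1},\phi)\simeq(G,\phi)$, which means that $Q(L_1)\ne\emptyset$. This is a contradiction.
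\end{proof}

\section{Torsors which are not loop torsors}

In this section $k$ has characteristic $0$, the group $G$ is linear algebraic, and twists are regarded over $R_n$. We call $\xi\in H^1(F_n,G)$ \emph{totally isotropic} if every $F_n$-simple factor of the largest adjoint semisimple quotient of $({}_\xi G)^0$ is isotropic. For $n=1$ the map (\ref{map}) is bijective \cite[cor.~9.1]{GP2}.

\begin{theorem}\label{fibres}
Let $n\ge2$. The fibre of $H^1(R_n,G)\to H^1(F_n,G)$ above $\xi$ is a single point if $\xi$ is totally isotropic, and it is infinite otherwise.
\end{theorem}

The first assertion is a consequence of \cite{CGP1} and \cite{Sta}. For the second we modify the trivial torsor along a divisor on which the group becomes isotropic. Constructions of this kind were used on affine spaces and affine lines by Raghunathan \cite{Ra} and Fedorov \cite{Fe}.

\begin{proof}
Dividing $G$ by its unipotent radical changes neither set \cite[lemma~4.14]{GP2}, so we assume that $G^0$ is reductive. After twisting $G$ over $k$, the class $\xi$ comes from a datum $(G,\phi)$. Let $D$ act on $G$ by conjugation through $\phi$. The fibre is then in bijection with the kernel of $H^1(R_n,\tw G)\to H^1(F_n,\tw G)$.

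\smallskip

\noindent{\it First case: $\xi$ is totally isotropic.} By \cite[th.~1.2]{CGP1}, a torsor $E$ in this kernel has a point over the fraction field of $R_n$. The image of this point in the finite \'etale scheme $E/\tw G^0$ extends to $R_n$. So $E$ is induced from a generically trivial $\tw G^0$-torsor. By \cite[th.~1.2]{Sta}, generically trivial torsors under a reductive $R_n$-group are trivial when all its simple factors over $F_n$ are isotropic. Hence $E$ is trivial.

\smallskip

\noindent{\it Second case: $\xi$ is not totally isotropic.} The $F_n$-simple factors of $\tw G^0$ correspond to the orbits of $D(k_s)\rtimes\Gal(k_s/k)$ on the simple factors of $G^0_{k_s}$. So there is a non-trivial $D$-stable semisimple normal subgroup $H\subset G^0$ with $\tw H$ anisotropic over $F_n$. Its adjoint group $\overline H$ is a quotient of $G^0$, and $\overline H^D$ is anisotropic. The fibres of $H^1(R_n,\tw G^0)\to H^1(R_n,\tw G)$ are finite. It is therefore enough to find infinitely many generically trivial $\tw H$-torsors whose induced $\tw\overline H$-torsors are pairwise non-isomorphic. This problem is unaffected by a monomial change of the variables.

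Choose a weight of $D$ in $\Lie(H)$. It is a multiple of the class of a primitive vector of $\Z^n$. After a change of variables it is trivial on $D'=\mu_m^{n-1}\times1$. By (G2), $(H^{D'})^0$ is then a non-trivial reductive group. Over some finite extension $l$ of $k$ it has a non-trivial cocharacter. This cocharacter has a non-zero weight in $\Lie(H)_l$, and the corresponding weight space is $D'$-stable. So there are a nilpotent element $X\neq0$ of $\Lie(H)_l$ and $a\in\Z_{\ge0}^{n-1}$ with $\zeta\cdot X=\zeta^aX$ for $\zeta\in D'$.

Since $k$ is infinite, there is $c\in l^\times$ with $k(c^m)=l$. Let $f\in k[t_n]$ be the minimal polynomial of $c^m$. The substitution $t_n=(c+\tau)^m$ identifies the $f$-adic completion of $R_n$ with $\widehat R=(R_{n-1}\otimes_kl)[[\tau]]$. As $t_n$ has an $m$-th root in $\widehat R$, the group $\tw H(\widehat R[1/f])$ consists of the $D'$-equivariant points of $H$ over $(R_{n-1,m}\otimes_kl)((\tau))$. It contains the elements
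$$x_j=\exp\bigl(\tau^{-1}\,t_1^{\,j}\,s_1^{a_1}\cdots s_{n-1}^{a_{n-1}}\,X\bigr),\qquad j\ge1.$$
Glue the trivial torsors over $R_n[1/f]$ and $\widehat R$ by means of $x_j$ \cite{MB}. This gives a generically trivial $\tw H$-torsor $E_j$ over $R_n$.

Suppose that $E_j$ and $E_{j'}$ induce isomorphic $\tw\overline H$-torsors. Then there is $g\in\tw\overline H(R_n[1/f])$ with
\begin{equation}\label{glue}
x_{j'}^{-1}\,g\,x_j\in\tw\overline H(\widehat R).
\end{equation}
The coordinates of $g\in\overline H(R_{n,m}[1/f])$ are Laurent polynomials in $s_1$. We claim that they do not involve $s_1$. Let $H'$ be the twist of $\overline H$ over $k((t_2))\cdots((t_n))$ by the last $n-1$ factors of $D$. By Proposition \ref{aniso}(1), the fixed group of the first factor in $H'$ is anisotropic. Apply Proposition \ref{aniso}(3) to $H'$, once with the variable $t_1$ and once with $t_1^{-1}$. It shows that $g$ has no pole at $s_1=0$ or at $s_1=\infty$, which proves the claim.

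In (\ref{glue}), specialize $s_1$ to $\alpha\in k_s^\times$, and $s_i$ to $1$ for $1<i<n$. Then $g$ specializes to an element $g_0\in\overline H(k_s((\tau)))$ which does not depend on $\alpha$. The map
$$\Phi:k_s\to\overline H\bigl(k_s((\tau))\bigr)/\overline H\bigl(k_s[[\tau]]\bigr),\qquad v\mapsto\exp(\tau^{-1}vX),$$
is injective. With $r=a_1+mj$ and $r'=a_1+mj'$, we have $g_0\Phi(\alpha^r)=\Phi(\alpha^{r'})$ for all $\alpha$. In particular $g_0\Phi(1)=\Phi(1)$. So $\alpha^r=1$ if and only if $\alpha^{r'}=1$. Hence $r=r'$ and $j=j'$.
\end{proof}

\begin{remark}
Let $k$ be algebraically closed, $\mathfrak g$ a simple Lie algebra, and $n\geq2$. Take $G=\Aut(\mathfrak g)$. For each anisotropic multiloop algebra $\mathcal L$ based on $\mathfrak g$, the Theorem gives infinitely many $R_n$-forms of $\mathfrak g$ which become isomorphic to $\mathcal L$ over $F_n$ and are not multiloop algebras. This applies to the algebras of types $G_2$, $F_4$ and $E_8$ in nullity $3$ described in \cite[\S\S11--12]{GP2}.
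\end{remark}

\begin{thebibliography}{CoGP}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, {\it Buildings: theory and applications}, Graduate Texts in Mathematics {\bf 248} (2008), Springer.

\bibitem[BIS]{BIS} D. Bejleri, G. Inchiostro and M. Satriano, {\it Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[B\v CS]{BCS} A. Bouthier, K. \v Cesnavi\v cius and F. Scavia, {\it Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[BT]{BT} F. Bruhat and J. Tits, {\it Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES {\bf 41} (1972), 5--251.

\bibitem[CGP1]{CGP1} V. Chernousov, P. Gille and A. Pianzola, {\it A classification of torsors over Laurent polynomial rings}, Comment. Math. Helv. {\bf 92} (2017); arXiv:1510.05621.

\bibitem[CGP2]{CGP2} V. Chernousov, P. Gille and A. Pianzola, {\it Loop torsors. Theory and applications}, arXiv:2412.07294.

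\bibitem[CoGP]{CoGP} B. Conrad, O. Gabber and G. Prasad, {\it Pseudo-reductive groups}, second edition (2015), Cambridge University Press.

\bibitem[EP]{EP} A. J. Engler and A. Prestel, {\it Valued fields}, Springer (2005).

\bibitem[Fe]{Fe} R. Fedorov, {\it Affine Grassmannians of group schemes and exotic principal bundles over $\mathbb A^1$}, Amer. J. Math. {\bf 138} (2016).

\bibitem[FG]{FG} M. Florence and P. Gille, {\it Residues on affine Grassmannians}, J. reine angew. Math. {\bf 776} (2021); cited with the numbering of arXiv:1910.14509.

\bibitem[Gi]{Gi} P. Gille, {\it Loop torsors and Abhyankar's lemma}, arXiv:2406.16435.

\bibitem[GP1]{GP1} P. Gille and A. Pianzola, {\it Galois cohomology and forms of algebras over Laurent polynomial rings}, Math. Ann. {\bf 338} (2007), 497--543.

\bibitem[GP2]{GP2} P. Gille and A. Pianzola, {\it Torsors, reductive group schemes and extended affine Lie algebras}, Mem. Amer. Math. Soc. {\bf 226} (2013); arXiv:1109.3405.

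\bibitem[MB]{MB} L. Moret-Bailly, {\it Un probl\`eme de descente}, Bull. Soc. Math. France {\bf 124} (1996), 559--585.

\bibitem[ORS]{ORS} D. Ofek, Z. Reichstein and F. Scavia, {\it Finite abelian subgroups of algebraic groups}, arXiv:2608.01595.

\bibitem[Ra]{Ra} M. S. Raghunathan, {\it Principal bundles on affine space and bundles on the projective line}, Math. Ann. {\bf 285} (1989), 309--332.

\bibitem[Ro]{Ro} G. Rousseau, {\it Immeubles des groupes r\'eductifs sur les corps locaux}, Th\`ese, Universit\'e de Paris-Sud (1977).

\bibitem[Sta]{Sta} A. Stavrova, {\it Torsors of isotropic reductive groups over Laurent polynomials}, Doc. Math. {\bf 26} (2021); arXiv:1909.01984.

\bibitem[Ste]{Ste} R. Steinberg, {\it Torsion in reductive groups}, Adv. Math. {\bf 15} (1975), 63--92.

\bibitem[To]{To} B. Totaro, {\it The torsion index of the spin groups}, Duke Math. J. {\bf 129} (2005), 249--290.

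\end{thebibliography}
\end{document}
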